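\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\hb}{\tilde\hbar}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}

\title{Quantum zigzag transition in compressible ion chains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the location and the critical behavior of the quantum
linear-zigzag transition for ions that interact through the unscreened
Coulomb force and are free to move along the chain. For a small
effective Planck constant $\hb$, the relative shift of the squared
critical trap frequency of a planar chain is
$\hb[1.643\ln(1/\hb)-3.619\ln\ln(1/\hb)+4.69+\dots]$, with no fitted
parameter. The second term is caused by axial phonons and is absent from
earlier theories. For typical ions the axial motion lowers the shift by
one third. The transition is continuous and has Ising exponents, but the
gap is suppressed by the square root of a double logarithm. The velocity
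of the critical modes stays finite. This behavior differs from that of
both the rigid chain and the chain with screened interactions.
\end{abstract}

\maketitle

Laser-cooled ions in a trap settle into ordered structures whose shape
is set by the balance between confinement and Coulomb
repulsion~\cite{Dubin}. The interaction is known exactly and is not
screened. It should therefore be possible to predict the phase
transitions of these structures from the mass $m$, the charge $Q$ and
the spacing $a$ of the ions alone.

The simplest such transition occurs in a chain, which buckles into a
zigzag when the transverse trap frequency $\nu_t$ is
lowered~\cite{Birkl}. Classically this happens continuously at a
frequency $\nu_c$~\cite{FCCM}. Shimshoni, Morigi and Fishman~\cite{SMF}
argued that the quantum transition is that of an Ising chain in a
transverse field, as had been proposed for quantum wires~\cite{MML}. For
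the critical value of $\varepsilon=1-\nu_t^2/\nu_c^2$ they estimated
$\varepsilon_c\sim10\,\hb^{4/3}$, where $\hb=\hbar/\sqrt{mQ^2a}$ is
typically $10^{-5}$. Numerical work confirmed the Ising
exponents~\cite{Silvi}. Podolsky {\it et al.}~\cite{Podolsky} then
showed that $\varepsilon_c\propto\hb[\ln(1/\hb)+{\rm const}]$, and
fitted the constant to data for a nearest-neighbor model. Experiments
have reached the quantum regime with a few ions~\cite{Zhang}.

These calculations of $\varepsilon_c$ hold the ions at fixed axial
positions. The coupling to other phonons is known to shift the
transition at finite temperature~\cite{thermal}, and axial motion makes
the transition of classical dipoles weakly first
order~\cite{Cartarius}. The effect of sound on the quantum critical
point has been worked out for short-range forces. If sound is faster
than the Ising mode, all velocities flow to zero and the gap acquires a
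factor $\exp[-{\rm const}\,(\ln1/|t|)^{1/5}]$, where
$t=\varepsilon-\varepsilon_c$~\cite{Sitte}. If it is slower, the
transition becomes first order~\cite{Alberton}. Neither case covers an
ion chain, whose sound velocity diverges at long
wavelengths~\cite{Schulz}.

In this Letter we treat the full Coulomb Hamiltonian. With
$L=\ln(1/\hb)$, we find the critical point at
\begin{gather}
\varepsilon_c=\hb\left[AL-B\ln L+C+O(L^{-1/2})\right],\label{main1}\\
A=\frac{279\,\zeta(5)}{56\pi\zeta(3)\sqrt{\ln2}},\qquad
B=\frac{63\,\zeta(3)}{8\pi\sqrt{\ln2}},\nonumber
\end{gather}
so that $A=1.643$ and $B=3.619$. For planar motion $C=4.69$. The first
term is that of Ref.~\cite{Podolsky}. The second shows that their
constant does not exist once the ions can move axially.
Equation~(\ref{full}) below reduces the remainder to $O(L^{-2})$. We
also find that the transition is continuous, and that as $t\to0$ the gap
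of the zigzag excitations closes as
\begin{equation}
E_g\simeq\frac{Q^2}{a}\,\frac{|t|}{3}
\sqrt{\frac{2\pi\hb\,v_\infty}{\ln\ln(1/|t|)}}\;.\label{main2}
\end{equation}
Here $v_\infty=\sqrt{\ln2}+O(L^{-1/2})$ is their limiting velocity in
units of $\sqrt{Q^2/ma}$. Both results come from expansions that are
controlled at large $L$, with errors determined by field-theoretic power
counting; we do not claim mathematical rigor. We take as known the
continuity of the classical transition and the critical properties of
the continuum $\varphi^4$ theory stated below.

We measure lengths, energies and frequencies in units of $a$, $Q^2/a$
and $\sqrt{Q^2/ma^3}$, so that $\hb$ replaces $\hbar$. The Hamiltonian
is
\begin{equation}
H=\sum_j\frac{{\bf p}_j^2+\nu_t^2y_j^2+\nu_z^2z_j^2}{2}
+\sum_{i<j}\frac1{|{\bf r}_i-{\bf r}_j|},\label{H}
\end{equation}
with $x_j=j+u_j$. The chain is periodic, its length is fixed, and the
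number of ions is sent to infinity at zero temperature. The frequency
$\nu_z>\nu_c$ is fixed, and planar motion corresponds to
$\nu_z\to\infty$. Exchange of ions is exponentially rare in $1/\hb$ and
is ignored.

Let $(X,Y,Z)$ be the relative displacement of ions $j+n$ and $j$. Their
interaction is
\begin{align}
U_n={}&\frac1n-\frac X{n^2}+\frac{2X^2-Y^2-Z^2}{2n^3}
+\frac{3XY^2}{2n^4}\nonumber\\
&+\frac{3Y^2(Y^2+2Z^2-8X^2)}{8n^5}+\dots,\label{U}
\end{align}
where cubic and quartic terms without $Y$ are not shown. Two lattice
sums will be needed,
\begin{equation}
D(k)=\sum_{n\ge1}\frac{4\sin^2\frac{kn}2}{n^3},\quad
W(k)=\!\sum_{n=1,3,\dots}\!\frac{4\sin^2\frac{kn}2}{n^5}.
\end{equation}
The harmonic frequencies are $\omega_x^2=2D$, $\omega_y^2=\nu_t^2-D$ and
$\omega_z^2=\nu_z^2-D$, whence $\nu_c^2=D(\pi)=7\zeta(3)/2$. From
$D''(k)=-2\ln(2\sin\frac k2)$ one obtains, at small $k$,
$D(\pi-k)\simeq\nu_c^2-v^2k^2$ and $\omega_x\simeq c(k)|k|$, with
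\begin{equation}
v^2=\ln2,\qquad c^2(k)=3+2\ln(1/|k|).\label{c}
\end{equation}

There are thus two soft fields, $u_j$ and $\phi_j=(-1)^jy_j$. When they
vary slowly, $X=n\partial_xu$, while $Y^2=4\phi^2$ for odd $n$ and
$Y=0$ for even $n$. Summing Eq.~(\ref{U}) over $n$ gives the weight
$e^{-S/\hb}$ with the Euclidean action
\begin{align}
S=\int dx\,d\tau\Big[&\tfrac12(\partial_\tau\phi)^2
+\tfrac12v^2(\partial_x\phi)^2-\tfrac12\nu_c^2\varepsilon\phi^2
+g\phi^4\nonumber\\
&+\tfrac12(\partial_\tau u)^2+\tfrac12(c\,\partial_xu)^2
+\gamma\phi^2\partial_xu\Big].\label{S}
\end{align}
Here $c$ acts as $c(k)$ in Fourier space, and
\begin{equation}
g=\tfrac32W(\pi)=\tfrac{93}{16}\zeta(5),\qquad
\gamma=\tfrac32\nu_c^2.\label{g}
\end{equation}

No further terms are needed. The fields fluctuate with amplitude
$\hb^{1/2}$, and the interactions become strong at wave numbers
$q\sim\hb^{1/2}$. There a term with $p$ fields and $d$ derivatives has
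relative size $\hb^{p/2-1}q^{d-2}\sim\hb^{(p+d-4)/2}$, up to logarithms.
Reflections and time reversal make $p+d$ even, and $u$ appears only
through its derivatives. Equation~(\ref{S}) contains every allowed term
with $p+d\le4$, apart from total derivatives, so the omitted terms are
smaller by a factor $\hb$. Each loop of gapped or short-wavelength modes
also costs a factor $\hb$. Such a loop matters only in the coefficient
of $\phi^2$, which is itself of order $\hb$. Hence the lattice enters
$\varepsilon_c$ only through the one-loop self-energy $\Sigma$ of the
zigzag mode, with an error $\hb^2$ times logarithms.

We compute $\Sigma$ over the whole Brillouin zone. The mode of $\phi$
with wave number $q$ is given the reference frequency
\begin{equation}
\Omega(q)=\sqrt{\mu^2+\nu_c^2-D(\pi-q)},
\end{equation}
with $\mu\sim\hb^{1/2}$ to be fixed later. Put
$\phi_j=\bar\phi+\delta\phi_j$, and define $\Sigma\bar\phi^2/2$ as the
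term of order $\bar\phi^2$ in the zero-point energy per ion. The quartic
part of Eq.~(\ref{U}) contributes
\begin{equation*}
\bar\phi^2\sum_{n\ \rm odd}n^{-5}
\left\langle9\,\delta Y^2+3Z^2-12X^2\right\rangle,
\end{equation*}
where $\sum_{n\,\rm odd}\langle X^2\rangle/n^5
=\hb\int_0^\pi dq\,W/(2\pi\omega_x)$, and likewise for the other two
directions. In the cubic part, the term $\bar\phi^2X$ sums to zero at
fixed length. The term linear in $\bar\phi$ is
\begin{equation*}
6\bar\phi\sum_{j,\,n\ \rm odd}\delta\phi_j\frac{u_{j+n}-u_{j-n}}{n^4}
=6i\bar\phi\sum_qW'(q)\,\delta\phi_{-q}u_q .
\end{equation*}
It creates pairs of phonons of energy $\hb(\Omega+\omega_x)$ and is
treated in second order. Altogether
\begin{align}
\Sigma(\mu)=\frac{\hb}{\pi}\int_0^\pi dq\Big[&\frac{9W(\pi-q)}{\Omega}
+\frac{3W}{\omega_z}-\frac{12W}{\omega_x}\nonumber\\
&-\frac{18\,W'^2}{\Omega\,\omega_x(\Omega+\omega_x)}\Big],\label{Sigma}
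\end{align}
where unwritten arguments equal $q$.

Next we integrate out $u$ in Eq.~(\ref{S}). This produces
\begin{gather}
S_P=-\frac{\gamma^2}2\int\frac{dk\,d\omega}{(2\pi)^2}\,
P(k,\omega)\,\big|(\phi^2)_{k\omega}\big|^2,\label{SP}\\
P=\frac{k^2}{\omega^2+c^2(k)k^2}\le\frac1{c^2(k)}.\nonumber
\end{gather}
The component $k=\omega=0$ is absent because the length is fixed. At
$k\sim\hb^{1/2}$ one has $c^2\simeq L$, so $S_P$ is a perturbation of
relative order $1/L$. Apart from vacuum terms, the only ultraviolet
divergences are in the one-loop self-energies. We subtract them at zero
external momentum, which replaces $-\nu_c^2\varepsilon$ by
$\Sigma(\mu)-\nu_c^2\varepsilon$. This extends the usual matching of
lattice and continuum $\varphi^4$ theories~\cite{Chang}.

Suppose first that $S_P$ is dropped after the subtraction, and choose
$\mu^2=\Sigma(\mu)-\nu_c^2\varepsilon$. In terms of
$\varphi=\phi\sqrt{v/\hb}$ and ${\bf R}=(x,v\tau)$, the exponent $S/\hb$
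becomes
\begin{equation}
S_4=\int d^2R\left[\tfrac12(\nabla\varphi)^2
+\tfrac12M^2\no{\varphi^2}+G\,\no{\varphi^4}\right],\label{S4}
\end{equation}
normal ordered at the mass $M=\mu/v$, with $G=g\hb/v^3$. This theory has
an Ising critical point~\cite{Chang,Silvi,EM} at $G/M^2=g_c$, where
$4g_c=11.09970(5)$~\cite{Okuda}. Two more pure numbers characterize that
point. One is $w_c=\langle\no{\varphi^2}\rangle$. The other, $\kappa$,
gives the physical mass as $\kappa|\delta M_b^2|/\sqrt G$, where
$\delta M_b^2$ is a small deviation of the bare squared mass from its
critical value. The sound velocity at the critical $M$ will be denoted
by $c_*$:
\begin{equation}
c_*^2=c^2(M/2)=L+3+\ln\frac{4v^3g_c}{g}=L+3.06.
\end{equation}

We now restore $S_P$, and write $(k,\omega/v)=q(\cos\theta,\sin\theta)$.
To first order, the displacement of the critical point is an integral of
$P$ over $\ln q$ and $\theta$, with a weight determined by $S_4$. The
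weight does not depend on $\theta$, because $S_4$ is rotation invariant.
(The same observation is used for lattice corrections in
Ref.~\cite{Okuda}.) For $q\gg M$ it falls off as $(M/q)^2$ up to
logarithms, since the divergent diagram has been subtracted. For
$q\ll M$ it falls at least as $q/M$, since critical modes of wave number
$q$ can shift the gap only in proportion to $q$. As
$|\partial P/\partial c^2|\le c^{-4}$, setting $c=c_*$ then costs
$O(L^{-2})$, which is also the size of the second order in $P$. To this
accuracy $P$ can be replaced by its angular average,
\begin{equation}
\bar P=\int_0^{2\pi}\!\frac{d\theta}{2\pi}
\frac{\cos^2\theta}{v^2\sin^2\theta+c_*^2\cos^2\theta}
=\frac1{c_*(c_*+v)}.
\end{equation}

For constant $P$ the subtracted interaction takes a form familiar from
compressible magnets~\cite{LP},
\begin{equation*}
S_P=-\frac{\gamma^2\bar P}2\left[\int\no{\phi^4}
-\frac1{\cal V}\Big(\int\no{\phi^2}\Big)^2\right],
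\end{equation*}
with $\cal V$ the space-time volume. The first term changes $g$ into
$g_*=g-\gamma^2\bar P/2$. The second has infinite range, so mean-field
theory is exact for it. It adds
$2\gamma^2\bar P\langle\no{\phi^2}\rangle$ to the squared frequency.
Including this in the choice of $\mu$, we recover Eq.~(\ref{S4}) with
$g_*$ in place of $g$. The transition therefore occurs at
$\mu_*^2=g_*\hb/(vg_c)$, that is, at
\begin{equation}
\nu_c^2\varepsilon_c=\Sigma(\mu_*)-\mu_*^2
+\frac{2\gamma^2\bar P\hb\,w_c}{v}+O(\hb L^{-2}).\label{crit}
\end{equation}

It remains to expand Eq.~(\ref{Sigma}) at small $\mu$. Up to corrections
that vanish as a power of $\mu$,
\begin{equation}
\frac\Sigma\hb=\frac{6g}{\pi v}\Big[\ln\frac{2\pi v}\mu+K_y\Big]
+K_z-K_x-\frac{2\gamma^2}{\pi v}\int_0^\pi\!F\,dq.\label{Sigma2}
\end{equation}
Here $F=9vW'^2/[\gamma^2\Omega\omega_x(\Omega+\omega_x)]$ and
\begin{gather*}
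K_x=\frac{12}\pi\int_0^\pi\frac{W}{\omega_x}dq,\qquad
K_z=\frac3\pi\int_0^\pi\frac W{\omega_z}dq,\\
K_y=\int_0^\pi\left[\frac{v\,W(\pi-q)}{W(\pi)\,\Omega|_{\mu=0}}
-\frac1q\right]dq .
\end{gather*}
At small $q$ we have $W'\simeq\gamma q/3$, so that
$F\simeq vq/[c\,\Omega(\Omega+cq)]$. For $M\ll q\ll1$, Eq.~(\ref{c})
turns this into a total derivative,
\begin{equation}
F\simeq\frac1{q\,c\,(c+v)}=-\frac d{dq}\ln[c(q)+v].\label{F}
\end{equation}
This is the origin of the term $\ln L$ in Eq.~(\ref{main1}). It also
shows that the constant
\begin{equation*}
K_3=\lim_{q_0\to0}\Big\{\int_{q_0}^\pi F|_{\mu=0}\,dq
-\ln[c(q_0)+v]\Big\}
\end{equation*}
is finite. In the region $q\sim M$, where $\mu$ cuts off the integral,
$c$ may again be set equal to $c_*$. For constant $c$ and $q_0\gg M$,
the substitution $q=M\sinh s$ gives
\begin{equation*}
\int_0^{q_0}\!F\,dq=\frac1{c(c+v)}
\left[\ln\frac{2q_0}M-\frac v{c-v}\ln\frac{c+v}{2v}\right].
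\end{equation*}
The first term amounts to cutting off Eq.~(\ref{F}) at $q=M/2$. Hence,
up to $O(L^{-2})$,
\begin{equation*}
\int_0^\pi\!F\,dq=\ln(c_*+v)+K_3
-\frac{v\bar P}{c_*-v}\ln\frac{c_*+v}{2v}.
\end{equation*}

We insert this in Eqs.~(\ref{crit}) and (\ref{Sigma2}) and expand
$\mu_*$ to first order in $\bar P$. With $A=3g/(\pi v\nu_c^2)$ and
$B=\gamma^2/(\pi v\nu_c^2)$, the quantum critical point is
\begin{equation}
\frac{\varepsilon_c}\hb=AL-2B\ln(c_*+v)+C+B\bar PJ+O(L^{-2}),
\label{full}
\end{equation}
where
\begin{align}
C={}&A\Big[\ln\frac{4\pi^2v^3g_c}g+2K_y-\frac\pi{3g_c}\Big]\nonumber\\
&-2BK_3+(K_z-K_x)/\nu_c^2,\label{C}\\
J={}&\frac32+\frac\pi{2g_c}+2\pi w_c
+\frac{2v}{c_*-v}\ln\frac{c_*+v}{2v}.\nonumber
\end{align}
Equation~(\ref{main1}) follows because
$2\ln(c_*+v)=\ln L+O(L^{-1/2})$. Simpson's rule applied to
Table~\ref{tab} gives $K_x=9.73$, $K_y=-0.802$ and $K_3=-0.884$. Thus
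$C=4.69+K_z/\nu_c^2$, where $K_z\simeq g/\nu_z$ vanishes for planar
motion. If the axial positions are frozen as well, only the term $AL$
and the first line of Eq.~(\ref{C}) survive:
\begin{equation}
\varepsilon_c^{\rm rigid}\simeq\hb\,(1.643\,L+0.61).\label{rigid}
\end{equation}
This fixes the constant in the law of Ref.~\cite{Podolsky} for a rigid
chain with the full range of the interaction.

\begin{table}
\caption{Functions entering $K_x$, $K_y$ and $K_3$, at $\mu=0$. For
$K_3$, expression (\ref{F}) is subtracted from $F$ on $[0,\pi/2]$ and
integrated exactly. All three integrands then vanish at $q=0$. Doubling
the step changes each constant by less than $0.1\%$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$8q/\pi$&$\Omega$&$\omega_x$&$W$&$W'$\\ \hline
1&0.3262&0.8668&0.1585&0.7912\\
2&0.6477&1.4676&0.6010&1.4291\\
3&0.9596&1.9328&1.2507&1.8376\\
4&1.2561&2.2933&2.0090&1.9779\\
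5&1.5295&2.5637&2.7674&1.8376\\
6&1.7693&2.7523&3.4171&1.4291\\
7&1.9574&2.8638&3.8596&0.7912\\
8&2.0511&2.9008&4.0181&0
\end{tabular}
\end{ruledtabular}
\end{table}

We turn to the nature of the transition. It is decided at wave numbers
far below $M$, where a weak coupling to sound can accumulate
logarithmically. There $S_4$ reduces to a Majorana field $\psi$, and
\begin{align}
S=\frac12\int dx\,d\tau\Big[&\hb\,\bar\psi
(\Gamma_0\partial_\tau+v\Gamma_1\partial_x)\psi
+(\Delta+\lambda\partial_xu)\bar\psi\psi\nonumber\\
&+(\partial_\tau u)^2+(c\,\partial_xu)^2\Big],\label{SM}
\end{align}
with $\Gamma_{0,1}$ two Pauli matrices. The symmetries allow no other
relevant or marginal term. By Eq.~(\ref{g}), a uniform strain affects
$\phi$ only through the combination $\varepsilon-3\partial_xu$. At every
scale, therefore,
\begin{equation}
\Delta=-\lambda t/3.\label{ward}
\end{equation}
The definition of $\kappa$ gives
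$\lambda=2\gamma\kappa\sqrt{\hb v/g}$ at the scale $M$. We introduce
$\rho=\lambda^2/(4\pi\hb v)$. The renormalization group flow then starts
at $\ell_0=\ln(1/M)$ from
\begin{equation}
\rho_0=\frac{\kappa^2\gamma^2}{\pi g},\qquad c_0^2=L,\qquad
v_0^2=\ln2,\label{init}
\end{equation}
with relative errors $O(1/L)$. Note that $\rho_0$ does not become small
as $\hb\to0$. The expansion parameter is instead $\rho/c^2$, because
each phonon line carries a factor $\lambda^2P/(\hb v)\le4\pi\rho/c^2$.

We eliminate the modes with $e^{-\ell-d\ell}<|k|<e^{-\ell}$, at all
frequencies and without rescaling. The one-loop diagrams are those of
Sitte {\it et al.}~\cite{Sitte}. The inverse propagator
${\cal G}^{-1}=i\omega\Gamma_0+ivk\Gamma_1+\Delta/\hb$ changes by
$-4\pi v\rho$ times the convolution of $\cal G$ with $P$. Expanding it
in $\Delta$ and in the external momentum requires two integrals over the
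shell,
\begin{gather*}
4\pi v\rho\int\frac{dk\,d\omega}{(2\pi)^2}
\frac P{\omega^2+v^2k^2}=\frac{2\rho\,d\ell}{c(c+v)}
\equiv\alpha\,d\ell,\\
4\pi v\rho\int\frac{dk\,d\omega}{(2\pi)^2}
\frac{P\,(v^2k^2-\omega^2)}{(\omega^2+v^2k^2)^2}
=\frac{\alpha v\,d\ell}{c+v}\equiv\eta\,d\ell .
\end{gather*}
The three terms of ${\cal G}^{-1}$ are multiplied by $1+\eta\,d\ell$,
$1-\eta\,d\ell$ and $1-\alpha\,d\ell$, respectively. Normalizing $\psi$
and using Eq.~(\ref{ward}), we get $d\ln v/d\ell=-2\eta$ and
$d\ln\lambda/d\ell=-\alpha-\eta$.

The axial stiffness $c^2$ changes for two reasons. The fermions in the
shell have a zero-point energy density that contains
$-(\Delta+\lambda\partial_xu)^2d\ell/(4\pi\hb v)$, which lowers $c^2$ by
$2\rho\,d\ell$. The nonanalytic Coulomb term in Eq.~(\ref{c}) is not
renormalized, but in the next shell it is larger by $2\,d\ell$.
Altogether
\begin{gather}
\frac{dc^2}{d\ell}=2-2\rho,\qquad
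\frac{d\rho}{d\ell}=-\frac{4\rho^2}{c(c+v)},\nonumber\\
\frac{d\ln v}{d\ell}=\frac v{c+v}\,\frac{d\ln\rho}{d\ell}.\label{RG}
\end{gather}
As a check, without the Coulomb term $2$ these equations conserve
$\rho v^2/(c-v)^4$, which is the invariant found in Ref.~\cite{Sitte}.
With it, the Coulomb stiffening competes with a critical softening of
the same order.

The stiffening wins for any fixed $\rho_0$, provided $L$ is large. To
see this, note that $\rho$ and $v$ always decrease, and that
\begin{equation}
\frac d{d\ell}\ln\frac\rho{c^2}
=-\frac2{c^2}\left[1+\rho\,\frac{c-v}{c+v}\right]
\end{equation}
is negative as long as $c>v$. While $\rho\ge1$ we thus have
$c^2\ge c_0^2/\rho_0$, and once $\rho<1$ the stiffness grows. Hence
$c^2\ge c_0^2/\max(1,\rho_0)\gg v^2$ throughout. The expansion parameter
never exceeds its initial value, and the divergence of the
compressibility found in Ref.~\cite{Alberton} cannot occur.

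Moreover, $d(1/\rho)/d\ell\ge2/c^2$ and $c^2\le c_0^2+2\ell$, so
$\rho\to0$. The first two of Eqs.~(\ref{RG}) then give
\begin{equation}
c^2\simeq2\ell,\qquad\rho\simeq\frac1{2\ln\ell}
\qquad(\ell\to\infty).\label{asym}
\end{equation}
By the third, $\ln v$ changes by $O(1/c_0)$ while $\rho>1/2$.
Afterwards $|d\ln v/d\ell|\le2v/c^3$ and $dc^2/d\ell\ge1$, so the
remaining change is also $O(1/c_0)$. The velocity therefore tends to the
nonzero value $v_\infty$ quoted above. Higher loops, and the variation
of $c(k)$ inside a loop, correct the loop terms of Eqs.~(\ref{RG}) by a
relative amount $O(1/c^2)$. They add only convergent integrals to
$1/\rho$ and $\ln v$, and leave Eq.~(\ref{asym}) unchanged.

For $t\ne0$ the flow stops when $\hb ve^{-\ell}$ reaches $|\Delta|$,
that is, at $\ell\simeq\ln(1/|t|)$. Equation~(\ref{ward}) gives
\begin{equation}
E_g=\tfrac13|t|\sqrt{4\pi\hb\,v(\ell)\rho(\ell)},\label{gap}
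\end{equation}
and Eq.~(\ref{asym}) turns this into Eq.~(\ref{main2}). The initial
value $\rho_0$ has dropped out of the asymptotic law, except for its
small effect on $v_\infty$.

The zigzag amplitude is the Ising spin field $\sigma$, which could
acquire logarithms of its own. Its first-order anomalous dimension is
obtained by integrating the real-space kernel $P(\xi_1-\xi_2)$ against a
correlator of the energy operator ${\cal E}\propto\bar\psi\psi$. In the
coordinates $\xi=x+iv\tau$, with the vacuum term subtracted, that
correlator is~\cite{CFT}
\begin{multline*}
\langle\sigma(\infty){\cal E}(\xi_1){\cal E}(\xi_2)\sigma(0)\rangle
-\frac1{|\xi_1-\xi_2|^2}\\
=\frac1{4|\xi_1\xi_2|}
\left[\frac{2(|\xi_1|-|\xi_2|)^2}{|\xi_1-\xi_2|^2}-1\right].
\end{multline*}
It is invariant under joint rotations, so $P$ may once more be replaced
by its angular average, which is a contact interaction. As
$\xi_2\to\xi_1$ the bracket tends to $\cos2\vartheta$, where $\vartheta$
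is the angle between $\xi_1$ and $\xi_2-\xi_1$. This averages to zero.
The anomalous dimension is thus $O(\rho/c^4)$, and its integral over
$\ell$ converges. The order parameter and the staggered susceptibility
consequently obey the Ising laws in terms of the gap,
\begin{equation}
|\langle\phi\rangle|\propto E_g^{1/8}\quad(t>0),\qquad
\chi\propto E_g^{-7/4}.
\end{equation}
At $t=0$ one has $\langle y_jy_{j+n}\rangle\propto(-1)^nn^{-1/4}$, with
no logarithmic factor.

To assess the experimental conditions we need rough values of $w_c$ and
$\kappa$. Equations~(\ref{main1}) and (\ref{main2}) do not rely on them.
Let $\hat g=G/M^2$. Write the vacuum energy density of $S_4$ as
$M^2f(\hat g)$, and its physical mass near $g_c$ as $bM(g_c-\hat g)$.
Normal ordering implies $dM_b^2/dM^2=1+3\hat g/\pi$, so that
\begin{equation*}
w_c=\frac{2[f(g_c)-g_cf'(g_c)]}{1+3g_c/\pi},\qquad
\kappa=\frac{b\,g_c^{3/2}}{1+3g_c/\pi}.
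\end{equation*}
Reference~\cite{EM} reports $f(1)=-0.0394$, $f(2)=-0.158$, and a mass
$0.345M$ at $\hat g=2$. A crude extrapolation, with $f\propto\hat g^2$
and a linear mass, suggests $w_c\approx0.2$ and $\kappa\approx0.56$, and
hence $\rho_0\approx0.7$.

Consider a planar chain of $^{24}$Mg$^+$ with $a=5\,\mu$m, for which
$\hb=1.56\times10^{-5}$ and $\nu_c=2\pi\times2.22$~MHz.
Equation~(\ref{full}) gives $\varepsilon_c\approx2.0\times10^{-4}$, so
the critical trap frequency is lowered by about $2\pi\times220$~Hz. The
term containing $J$ supplies $6\%$ of this, and an error of $0.1$ in
$w_c$ would change the total by $1\%$. The rigid chain,
Eq.~(\ref{rigid}), would give $2\pi\times325$~Hz. Reaching the Ising
regime requires many more than $1/M\approx130$ ions, and temperatures
well below $\hb\mu\,Q^2/(ak_B)\approx0.3\,\mu$K. These numbers assume a
static, homogeneous trap. In a Paul trap the shift of $\nu_c$ by
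micromotion~\cite{Zhang} must be calibrated separately.

The double logarithm varies too slowly to be observed, but the
competition behind it could be measured by spectroscopy of the axial
modes with $k\ll M$. Far on the linear side, $(\omega/k)^2$ grows with
$\ln(1/k)$ at slope $2$. At the critical point Eqs.~(\ref{RG}) reduce
the slope to $2(1-\rho)$, a change of order one however small $\hb$ is.
The same $\rho$ fixes the slope of the zigzag gap through
Eq.~(\ref{gap}). Comparing the two measurements would test the theory
with no adjustable parameter.

In conclusion, the axial motion of the ions affects both the position
and the nature of the quantum zigzag transition. It adds a term
$\hb\ln\ln(1/\hb)$ to the critical point, which Eq.~(\ref{full}) gives
with a relative error $O(L^{-3})$. At the transition the long range of
the Coulomb force keeps the chain stiff, so the critical velocity stays
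finite and Ising scaling is modified only by a double logarithm.

\end{document}
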